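# Efficient fully precessing eccentric inspirals for arbitrary spin-induced quadrupoles, with an error bound uniform in signal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the efficient fully precessing eccentric (EFPE) equations from black holes to bodies with arbitrary spin-induced quadrupole parameters $\kappa_1,\kappa_2$, such as neutron stars. The new equations vary only on the radiation-reaction timescale and treat the conservative precession exactly. We prove that, away from equilibria and separatrices, they reproduce the spins, the orbital plane and the orbital phase of the directly integrated system with an error $O(y^2)$, where $y$ is the post-Newtonian parameter. The bound does not grow with the number of cycles, and it is uniform down to equal masses. We also give explicit conditions that exclude separatrices. At large separation one of them becomes $\kappa_1+\kappa_2<10$, and this threshold is sharp. Under these conditions the error bound holds for all but an arbitrarily small fraction of initial spin directions. At equal masses the quadrupoles change the nutation frequency at leading order, so schemes built on the black-hole solution cannot achieve such a bound.

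## I. Introduction

Third-generation gravitational-wave detectors will follow neutron-star binaries through very many orbits. Spin precession [1] and eccentricity in these signals record how the binaries formed, and the spin-induced quadrupole moments [2] depend on the nature of the bodies. Measuring these effects requires waveforms that stay accurate over long inspirals without resolving every precession cycle.

For black holes this problem is well developed. The effective spin $\chi_{\rm eff}$ is conserved [3], which reduces the precession to one variable [4] and leads to a solution in elliptic functions [5]. Klein [6] made this solution regular at equal masses and combined it with the eccentric waveforms of [7] to obtain the EFPE model. Morras *et al.* improved its stability [8] and added higher post-Newtonian (PN) orders, higher modes and tidal phasing [9].

Neutron stars have $\kappa_i\sim4$–$8$ rather than $\kappa_i=1$, and $\chi_{\rm eff}$ then oscillates. Klein suggested expanding in $y$ around the black-hole solution, and left this open. LaHaye *et al.* [10] found a conserved quantity quadratic in the spins. They built a model for circular orbits by approximating it with a linear relation and the nutation with a sinusoid. Reference [9] also uses a linear relation, and its equation for $\chi_{\rm eff}$ starts one order above the quadrupole term. Colin *et al.* [11] showed that the conservative system is integrable for any $\kappa_i$ and eccentricity. Keresztes and Gergely [12] studied the linear stability of its equilibria.

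Here we obtain averaged inspiral equations with no approximation in $\kappa_i$, prove a uniform bound on their error, and count the equilibria that could obstruct it. We know of no earlier bound of this kind for neutron-star binaries.

Several tools are borrowed. The reduction of the conservative problem to a quadrature along a conic follows the method of Boué and Laskar [13], which Correia [14] applied to black holes. Near-identity transformations, time-reversal arguments and adiabatic invariants are standard [15–17]. The importance of corrected initial data was recently stressed for orbit averaging in [18]. Standard averaging theorems do not give our bound directly, because the inspiral may start at arbitrarily small $y$ and the nutation frequency changes PN order at equal masses.

We set $G=c=1$ and measure angular momenta in units of the squared total mass $M^2$. Section II solves the conservative problem, Sec. III adds radiation reaction, and Sec. IV builds the waveform. Section V states the error bounds, and Secs. VI and VII discuss their scope. The longer proofs are in the appendices.

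## II. Solution of the conservative problem

Let $\omega$ be the mean orbital frequency and $e$ the eccentricity. Following [6], define

$$
\mathcal D=\frac{M}{(1-e^2)^{3/2}}\frac{d}{dt}\equiv\frac{d}{d\tau},\qquad y=\frac{(M\omega)^{1/3}}{\sqrt{1-e^2}},\qquad L=\frac{\nu}{y},
$$

with $\mu_i=m_i/M$, $\nu=\mu_1\mu_2$ and $\delta\mu=\mu_1-\mu_2\ge0$. The reduced spins are $\mathbf s_i=\mathbf S_i/\mu_i$, and $\chi_i=\hat{\mathbf L}\cdot\mathbf s_i$. The orbit-averaged precession equations are [2, 6]

$$
\mathcal D\hat{\mathbf L}=-y^6(\boldsymbol\Omega_1+\boldsymbol\Omega_2),\qquad \mathcal D\mathbf s_i=\mu_jy^5\boldsymbol\Omega_i, \tag{1}
$$

where $j\ne i$ and

$$
\boldsymbol\Omega_i=B_i\,\hat{\mathbf L}\times\mathbf s_i+\frac y2\,\mathbf s_j\times\mathbf s_i,\qquad B_i=\frac{\mu_i+3A_i}{2},\qquad A_i=1-y(\kappa_i\chi_i+\chi_j).
$$

We assume $s_1,s_2>0$ and

$$
\beta\equiv y\max_i\,(|\kappa_i|s_i+s_j)<1,\qquad y(s_1+s_2)<\mu_2 . \tag{2}
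$$

Thus $|A_i-1|\le\beta$, and $L$ exceeds the total spin. We write $K=\kappa_1+\kappa_2-2$ and $s_{\max}=\max(s_1,s_2)$.

### A. Solution in a rotating frame

Set $p=\mathbf s_1\cdot\mathbf s_2$ and $V=\hat{\mathbf L}\cdot(\mathbf s_1\times\mathbf s_2)$. Taking scalar products in Eq. (1) gives

$$
\mathcal D\chi_1=\tfrac32y^6A_2V,\qquad \mathcal D\chi_2=-\tfrac32y^6A_1V,\qquad \mathcal Dp=\tfrac32y^5(\mu_2A_1-\mu_1A_2)V. \tag{3}
$$

(The normalization agrees with [9]. The corresponding expressions in Sec. VI of [6] are larger by a factor of two.) These equations conserve

$$
\xi=\chi_1+\chi_2-\frac y2Q(\chi),\qquad \eta=\mu_1\chi_1+\mu_2\chi_2+yp, \tag{4}
$$

where $Q(\chi)=\kappa_1\chi_1^2+2\chi_1\chi_2+\kappa_2\chi_2^2$. Indeed, $\partial\xi/\partial\chi_i=A_i$. The first quantity is the quadratic integral of [10, 11]. The second fixes the total angular momentum through $J^2=L^2+2L\eta+S_1^2+S_2^2$.

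With $f_i=(s_i^2-\chi_i^2)^{1/2}$ and $q=p-\chi_1\chi_2$, the Gram determinant gives

$$
V^2=\mathcal G\equiv f_1^2f_2^2-q^2=s_1^2s_2^2-s_2^2\chi_1^2-s_1^2\chi_2^2-p^2+2p\chi_1\chi_2 . \tag{5}
$$

Since $A_i>0$, a level set of $\xi$ meets the rectangle $|\chi_i|\le s_i$ in a single arc of a conic. Parametrize it by $d\chi/d\sigma=(A_2,-A_1)$, so that

$$
\mathcal D\sigma=\tfrac32y^6V,\qquad \mathcal DV=\tfrac34y^6\,\frac{d\mathcal G}{d\sigma}.
$$

The equation for $\chi(\sigma)$ is linear, and $d^2A_i/d\sigma^2=-\gamma^2A_i$ with $\gamma^2=y^2(\kappa_1\kappa_2-1)$. Starting from any point $\chi^{(0)}$ of the arc, we obtain

$$
\chi=\chi^{(0)}+v\,\frac{\sin\gamma\sigma}{\gamma}+w\,\frac{1-\cos\gamma\sigma}{\gamma^2}=\chi^{(0)}+\frac{vu+wu^2/2}{W}. \tag{6}
$$

Here $v=(A_2,-A_1)$ and $w=y(\kappa_2A_1-A_2,\ \kappa_1A_2-A_1)$ are evaluated at $\chi^{(0)}$, and

$$
u=\frac2\gamma\tan\frac{\gamma\sigma}{2},\qquad W=\frac{du}{d\sigma}=1+\frac{\gamma^2u^2}{4}.
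$$

The tangent to the arc stays in one quadrant, so $|\gamma\sigma|<\pi$ when $\gamma$ is real. Hence $u$ is real and finite, and $W>0$, for either sign of $\gamma^2$.

The functions $X_i=W\chi_i$ and $\Pi=Wp=(\eta W-\mu_1X_1-\mu_2X_2)/y$ are quadratic in $u$. Equation (5) becomes

$$
(\mathcal Du)^2=\frac94y^{12}\frac PW,\qquad P=s_1^2s_2^2W^3-W(s_2^2X_1^2+s_1^2X_2^2+\Pi^2)+2\Pi X_1X_2, \tag{7}
$$

where $P$ has degree at most six.

We call the motion a *regular cycle* when it oscillates between two simple roots $u_-<u_+$ of $P$. Write $P=(u_+-u)(u-u_-)H(u)$, with $H>0$ on $[u_-,u_+]$. Equation (7) is then solved by

$$
u=\frac{u_++u_-}{2}-\frac{u_+-u_-}{2}\cos E,\qquad V=\frac{u_+-u_-}{2}\sqrt{\frac H{W^3}}\,\sin E,\qquad \mathcal DE=\frac32y^6\sqrt{\frac HW}. \tag{8}
$$

The uniformly advancing nutation phase $\psi$, its frequency, and the precession average of any function $F$ of $x=(\chi_1,\chi_2,p)$ are

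$$
\psi=\frac{\pi}{\mathcal T}\int_0^E\!\sqrt{\frac WH}\,dE,\qquad \omega_\psi=\frac{3\pi y^6}{2\mathcal T},\qquad \langle F\rangle=\frac1{\mathcal T}\int_0^\pi\! F\sqrt{\frac WH}\,dE, \tag{9}
$$

with $\mathcal T=\int_0^\pi\sqrt{W/H}\,dE$. Note that $x$ is even in $\psi$ and $V$ is odd.

No step divides by $\delta\mu$ or by $\kappa_i-1$. For black holes $w=0$ and $W=1$, and $P$ reduces to the cubic of [6]. In general the integrals are hyperelliptic. Appendix A shows that for $\kappa_1\kappa_2>1$ the solution has branch points in complex time, so it cannot be an elliptic function of time.

To locate the spins, we use the minimally rotating frame [19] whose third axis is $\hat{\mathbf L}$. Its angular velocity is $\boldsymbol\varpi=y^6(B_1\mathbf s_{1\perp}+B_2\mathbf s_{2\perp})$. Represent $\mathbf s_{i\perp}$ in this frame by a complex number $z_i$, so that $z_1^*z_2=q+iV$. Subtracting $\boldsymbol\varpi\times\mathbf s_i$ from Eq. (1) gives

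$$
\mathcal Dz_i=iy^5\left(d_iz_i+\tfrac32yA_j\chi_iz_j\right),\qquad d_i=B_i(\mu_j+y\chi_i)+\tfrac12y\mu_j\chi_j . \tag{10}
$$

After one nutation period, $(z_1,z_2)$ returns to itself up to a common phase. Therefore

$$
z_i=e^{i\alpha}Z_i(\psi),\qquad \mathcal D\alpha=\omega_\alpha, \tag{11}
$$

where $\omega_\alpha$ is constant, $Z_i$ is $2\pi$-periodic, and $Z_i(0)$ is real. If $f_1\neq0$ on the cycle, Eq. (10) gives

$$
\omega_\alpha=\langle\Gamma\rangle,\qquad Z_1=f_1\exp\left(\frac{i}{\omega_\psi}\int_0^\psi(\Gamma-\langle\Gamma\rangle)\,d\psi\right),\qquad Z_2=\frac{q+iV}{f_1^2}Z_1, \tag{12}
$$

with $\Gamma=y^5(d_1+\frac32yA_2\chi_1q/f_1^2)$. Otherwise one exchanges the two bodies or takes a limit.

The splitting (11) allows the changes $\alpha\to\alpha+n\psi+n'\pi$ for integers $n,n'$, with compensating changes in $Z_i$ and $\omega_\alpha$. During an inspiral we choose these integers so that $Z_i$ and $\omega_\alpha$ vary continuously. They change only when the cycle sweeps through $f_1=0$.

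### B. Solution in an inertial frame

Let $\mathsf R_J$ be a frame with third axis $\hat{\mathbf J}$ and angular velocity $\hat{\mathbf J}\times\mathcal D\hat{\mathbf J}$. It is constant in the conservative problem. The frame of Sec. II A is

$$
\mathsf R=\mathsf R_J\,\mathsf R_3(\phi_z)\mathsf R_2(\theta_L)\mathsf R_3(\zeta)=\mathsf R_J\,\mathsf R_3(\Theta)\,\big[\mathsf R_3(-\zeta)\mathsf R_2(\theta_L)\mathsf R_3(\zeta)\big], \tag{13}
$$

where $\mathsf R_n$ is a rotation about axis $n$ and $\Theta=\phi_z+\zeta$. The components of $\mathbf J$ in the frame $\mathsf R$ give

$$
J\sin\theta_L\,e^{-i\zeta}=-(\mu_1z_1+\mu_2z_2),\qquad J\cos\theta_L=L+\mu_1\chi_1+\mu_2\chi_2 . \tag{14}
$$

These determine the bracket in Eq. (13), which is smooth even at $\theta_L=0$.

Projecting $\boldsymbol\varpi$ on $\hat{\mathbf L}$ and on $\hat{\mathbf J}$ gives

$$
0=\cos\theta_L\,\mathcal D\phi_z+\mathcal D\zeta,\qquad \boldsymbol\varpi\cdot\hat{\mathbf J}=\mathcal D\phi_z+\cos\theta_L\,\mathcal D\zeta .
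$$

Adding these, we find

$$
\mathcal D\Theta=y^6\,\frac{\mu_1B_1f_1^2+\mu_2B_2f_2^2+(\mu_2B_1+\mu_1B_2)\,q}{J+L+\mu_1\chi_1+\mu_2\chi_2}. \tag{15}
$$

This is one more quadrature, and its denominator is positive by Eq. (2).

Equation (15) remains exact when $L$ decreases. In that case $\mathcal D\mathbf J\parallel\hat{\mathbf L}$, so the angular velocity of $\mathsf R_J$ is orthogonal to both $\hat{\mathbf J}$ and $\hat{\mathbf L}$ and drops out of the projections.

### C. Equilibria and separatrices

Averaging needs a finite nutation period. For black holes each generic value of $\chi_{\rm eff}$ has two equilibria, the spin-orbit resonances [20, 21], and no separatrix. Appendix A proves the following extension.

**Absence of separatrices.** *Let $\kappa_1,\kappa_2\ge1$, and let $\xi$ differ from its values at the four collinear configurations. Suppose that*

$$
\kappa_1+\kappa_2\le10-40\beta,\qquad\text{or}\qquad \beta\le\tfrac1{10}\ \text{ and }\ \delta\mu\ge3\mu_1Ks_{\max}\,y . \tag{16}
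$$

*Then there are exactly two equilibria with this $\xi$, at the largest and smallest allowed $\eta$. Every other allowed $\eta$ gives exactly one regular cycle.*

The number 10 cannot be increased. For $\delta\mu=0$, parallel spins lying in the orbital plane form an equilibrium. Appendix A gives its small-oscillation frequency as

$$
\omega_\psi^2=\frac94y^{12}\left[(s_1+s_2)^2-\frac K2s_1s_2\right]. \tag{17}
$$

This is a special case of the stability problem of [12]. For $s_1=s_2$ and $\kappa_1+\kappa_2>10$, the equilibrium is a saddle at every $y$.

## III. Addition of radiation reaction

### A. Evolution equations

As in [6, 7], we keep Eq. (1) and let the orbit evolve by

$$
\mathcal Dy=y^9a,\qquad \mathcal De^2=y^8b,\qquad \mathcal D\lambda=y^3,\qquad \mathcal D\,\delta\lambda=\frac{y^3k}{1+k}. \tag{18}
$$

Here $\lambda$ is the mean orbital phase and $\delta\lambda$ the argument of periastron. Couplings that depend on the direction of periastron are omitted, as they are in the EFPE equations.

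We need only the following structure of the coefficients. Each of $a,b,k$ has the form

$$
a=a_0(y,e^2)+y^3a_1(y,e^2,x).
$$

All these functions are bounded, with bounded derivatives in $\ln y$, $e^2$ and $x$, on a neighborhood of $0\le e^2\le e_{\max}^2<1$. The leading terms are those of Peters [22],

$$
a_0=\nu\left[\frac{32+28e^2}{5}+O(y)\right],\qquad b_0=-\nu e^2\left[\frac{608+242e^2}{15}+O(y)\right], \tag{19}
$$

where the derivatives of the remainders are also $O(y)$. This covers any finite PN truncation of this form, including tail, quadrupole and tidal terms.

We call the solution of Eqs. (1) and (18) the *direct solution*. Along it, $\xi$ and $\eta$ change only through the explicit $y$ in Eq. (4):

$$
\mathcal D\xi=-\tfrac12Q\,\mathcal Dy,\qquad \mathcal D\eta=p\,\mathcal Dy . \tag{20}
$$

### B. Summary of the full solution

The averaged equations are

$$
\begin{aligned}
\mathcal Dy&=y^9\langle a\rangle, &\mathcal D\overline{e^2}&=y^8\langle b\rangle,\\
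\mathcal D\bar\xi&=-\tfrac12y^9\langle aQ\rangle, &\mathcal D\bar\eta&=y^9\langle ap\rangle,\\
\mathcal D\bar\lambda&=y^3, &\mathcal D\overline{\delta\lambda}&=y^3\langle k/(1+k)\rangle,\\
\mathcal D\bar\psi&=\omega_\psi, &\mathcal D\bar\alpha&=\omega_\alpha,\\
\mathcal D\bar\Theta&=\langle\mathcal D\Theta\rangle, &\mathcal D\bar t&=M(1-\overline{e^2})^{-3/2}.
\end{aligned} \tag{21}
$$

The right-hand sides are evaluated with Eq. (9) on the cycle $(\bar\xi,\bar\eta,y)$, followed by continuity. They contain no fast phase. Each evaluation needs two roots of $P$ and a few integrals of smooth periodic functions.

For $X\in\{e^2,\xi,\eta,\lambda,\delta\lambda,\Theta,t\}$, define the periodic part

$$
X_{\rm osc}(\psi)=\frac1{\omega_\psi}\int_0^\psi\left(\mathcal DX-\frac{\langle\mathcal DX\rangle}{\langle\mathcal Dy\rangle}\,\mathcal Dy\right)d\psi . \tag{22}
$$

The integrand uses the unaveraged rates along a conservative cycle. The initial data for Eq. (21) are

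$$
\bar X(y_0)=X(y_0)-X_{\rm osc}(\psi_0),\qquad \bar\psi(y_0)=\psi_0,\qquad \bar\alpha(y_0)=\alpha_0, \tag{23}
$$

where the right-hand sides are computed from the actual initial state.

## IV. Waveform construction

At each $y$, the *model solution* is built in three steps.

1. Evaluate $\chi_i$ and $z_i$ from Eqs. (6)–(12) at $(\bar\xi,\bar\eta,\bar\psi,\bar\alpha)$, and take $e^2=\overline{e^2}$.
2. Set $X=\bar X+X_{\rm osc}(\bar\psi)$ for $X=\lambda,\delta\lambda,\Theta,t$.
3. Form $\mathsf R$ from Eqs. (13) and (14), holding $\mathsf R_J$ at its initial value.

The polarizations follow by rotating the co-precessing modes $H_{lm}(y,e,\lambda,\delta\lambda)$ of [6–9]:

$$
h_+-ih_\times=\sum_{l,m,m'}H_{lm}\,D^l_{m'm}(\mathsf R)\,{}_{-2}Y_{lm'} . \tag{24}
$$

Equation (22) implies $\lambda_{\rm osc}=\omega t_{\rm osc}$. These two terms therefore cancel to first order in the stationary phase $2\pi ft-n\lambda$, and the Fourier-domain construction of [6, 8] can be applied with $\bar t$ and $\bar\lambda$.

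## V. Comparison with the direct solution

### A. Error bounds

Fix $s_i$, $\kappa_i$, the functions in Eq. (18), a bound $e_{\max}<1$ on the initial eccentricity, and a positive lower bound on $\mu_2$. For $c_0>0$, call a cycle *$c_0$-regular* if

$$
V^2+\left[\frac{\mathcal DV}{(\delta\mu+y)y^5}\right]^2\ge c_0^2 \tag{25}
$$

everywhere on it. This says that the cycle stays away from equilibria, including the saddles on separatrices. Let $\Delta$ denote the difference between the direct and model solutions at equal $y$.

**Uniform error bound.** *For every $c_0>0$ there are constants $y_*,C>0$, independent of the mass ratio and of $y_0$, with the following property. Let $0<y_0<y_f\le y_*$. Suppose that the initial cycle and the cycles visited by Eq. (21) on $[y_0,y_f]$ are $c_0$-regular. Then, on this interval,*

$$
\begin{gathered}
\|\Delta\mathsf R\|+|\Delta\mathbf s_1|+|\Delta\mathbf s_2|+|\Delta\lambda|+|\Delta\delta\lambda|\le Cy^2,\\
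|\Delta e^2|\le Cy^5,\qquad \big|\Delta[t(y_f)-t(y)]\big|\le CM/y .
\end{gathered} \tag{26}
$$

The proof is in Appendix B. It applies to all real $\kappa_i$, including black holes.

The orbital phase advances by $O(y^2)$ in a time $M/y$. Hence, once the two signals are aligned in time at $y_f$, the strain (24) has an error $O(y^2)$ relative to its leading amplitude. This holds even though the numbers of orbital and precession cycles grow as $y_0^{-5}$ and $y_0^{-3}$.

The hypothesis can be checked while integrating Eq. (21). When there are no separatrices, it follows from the initial data alone. To state this, let $\mathcal A$ be the probability that isotropic spins, conditioned on the given $\xi$, have a smaller $\eta$ than the given one.

**Bound from initial data.** *Let $\kappa_1,\kappa_2\ge1$. Suppose that either $\kappa_1+\kappa_2<10$ or $\delta\mu\ge3\mu_1Ks_{\max}y_f$. Then the regularity hypothesis above may be replaced, with new constants $y_*$ and $C$, by the initial conditions*

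$$
c_0\le\mathcal A\le1-c_0,\qquad |\chi_1+\chi_2\pm s_1\pm s_2|\ge c_0\ \text{ for all signs.} \tag{27}
$$

The proof is in Appendix C. For isotropic spins, $\mathcal A$ is uniform on $[0,1]$, and $\chi_1+\chi_2$ has density at most $1/(2s_{\max})$. Conditions (27) therefore exclude at most a fraction $(2+3/s_{\max})c_0$ of spin directions.

### B. Relation to earlier approximations

For equal masses and equal spins, Eq. (17) gives

$$
\frac{\omega_\psi}{\omega_\psi^{\rm BH}}=\sqrt{\frac{10-\kappa_1-\kappa_2}{8}} . \tag{28}
$$

This ratio is independent of $y$, and it equals $1/2$ for $\kappa_1=\kappa_2=4$. At equal masses the black-hole solution is therefore not the leading term of an expansion in $y$, as the scheme sketched in [6] would require.

The term containing $K$ in Eq. (17) comes from the curvature of the conic. A linear relation between $\chi_1$ and $\chi_2$, such as that of [10], discards it. Near this equilibrium, such a relation gives a nutation phase error of order $\int y^{-3}dy\sim y_0^{-2}$. That error grows without bound with the length of the signal, while the bound (26) does not.

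The shift (23) is also needed in our proof. Without it, the same estimates bound the nutation phase error only by $O(1)$.

## VI. Further extensions of the solution

Equation (26) measures the error of precession averaging relative to Eqs. (1) and (18). It does not cover PN truncation, orbit averaging, or the approximate Fourier transform. The higher-order precession terms of [9] and radiation-reaction torques on the spins [23] are not included.

We have not evaluated $C$ and $y_*$, and we report no timings or numerical mismatches. An implementation is needed to determine the accuracy at a given detector frequency.

Nearly equal-mass binaries with $\kappa_1+\kappa_2>10$ may reach a separatrix. Our bound then applies only while the cycle remains $c_0$-regular. The crossing itself calls for the probabilistic theory of resonance capture [15].

## VII. Conclusion

We have extended the EFPE equations to arbitrary spin-induced quadrupoles without approximating the conservative precession. The equations contain only the radiation-reaction timescale. On regular cycles their error is $O(y^2)$, however early the inspiral starts and however close the masses are. For neutron-star binaries with $\kappa_1+\kappa_2<10$, or with a large enough mass difference, this accuracy is guaranteed by conditions on the initial spins alone.

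## Appendix A: Discussion of the conservative solution

### 1. Branch points

Let $\kappa_1\kappa_2>1$. Then $Q$ is definite and $\det(v,w)=yQ(v)\ne0$. At the zero $u_0=2i/\gamma$ of $W$,

$$
(X_1,X_2)=\frac{2iv}{\gamma}-\frac{2w}{\gamma^2}.
$$

Since $v$ and $w$ are real and independent, no nonzero real linear form vanishes on this vector. Hence $X_1(u_0)\ne0$ and

$$
P(u_0)=-\frac2y(\mu_1X_1+\mu_2X_2)X_1X_2\ne0 .
$$

So $u_0$ is a simple zero of $WP$. The Riemann surface of $\sqrt{WP}$ is therefore connected, and the solution on a regular cycle can be continued to $u_0$.

Near $u_0$, the relation $d\tau\propto\sqrt{W/P}\,du$ gives $\tau-\tau_0\propto(u-u_0)^{3/2}$. Thus $\chi_1\propto(\tau-\tau_0)^{-2/3}$, which is not meromorphic.

### 2. Number of equilibria

On the arc of fixed $\xi$, define

$$
\eta_\pm(\sigma)=\mu_1\chi_1+\mu_2\chi_2+y(\chi_1\chi_2\pm f_1f_2).
$$

Then

$$
y^2\mathcal G=(\eta_+-\eta)(\eta-\eta_-). \tag{A1}
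$$

Equilibria satisfy $\mathcal G=d\mathcal G/d\sigma=0$. In the interior of the arc, they are the critical points of $\eta_\pm$.

The ends of the arc are not corners of the rectangle, so exactly one $f_i^2$ vanishes there, and it does so simply. The ends are thus not equilibria. Moving inward from an end, $\eta_+$ rises and $\eta_-$ falls with infinite slope.

It suffices to show that every critical point of $\eta_+$ is a nondegenerate maximum and every critical point of $\eta_-$ is a nondegenerate minimum. Each function then has exactly one critical point. For every intermediate $\eta$, the set $\eta_-\le\eta\le\eta_+$ is then one interval bounded by simple zeros of $\mathcal G$.

Put $\rho=f_2/f_1$. At a critical point there is a Lagrange multiplier $\Lambda$ with

$$
\Lambda A_1=\mu_1+y(\chi_2\mp\rho\chi_1),\qquad \Lambda A_2=\mu_2+y(\chi_1\mp\chi_2/\rho). \tag{A2}
$$

Use the first equation if $\rho\le1$ and the second otherwise. Equation (2) then gives $\Lambda>0$.

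Now let $v=(A_2,-A_1)$ at the critical point. Differentiating $\xi$ twice along the arc gives $\nabla\xi\cdot d^2\chi/d\sigma^2=yQ(v)$. The Hessians of $\chi_1\chi_2$ and $f_1f_2$, evaluated on $v$, are respectively

$$
-2A_1A_2\qquad\text{and}\qquad-\left(\rho A_2^2+\frac{A_1^2}{\rho}+Y^2\right),\qquad Y=\frac{\sqrt\rho\,A_2\chi_1}{f_1}+\frac{A_1\chi_2}{\sqrt\rho\,f_2}.
$$

Therefore

$$
\frac1y\frac{d^2\eta_\pm}{d\sigma^2}=\Lambda Q(v)\mp\left[\left(\sqrt\rho\,A_2\pm\frac{A_1}{\sqrt\rho}\right)^2+Y^2\right]. \tag{A3}
$$

With $\delta\kappa_i=\kappa_i-1\ge0$, we have

$$
Q(v)=\delta\kappa_1A_2^2+\delta\kappa_2A_1^2+(A_2-A_1)^2,\qquad A_2-A_1=y(\delta\kappa_1\chi_1-\delta\kappa_2\chi_2).
$$

The Cauchy–Schwarz inequality gives $(A_2-A_1)^2\le K\beta^2$. Hence $0\le Q(v)\le K(1+2\beta+2\beta^2)$.

*Lower sign.* If $K>0$, then $Q(v)>0$ and Eq. (A3) is positive. If $K=0$, it can vanish only when $\rho=1$ and $Y=0$. That requires $s_1=s_2$ and $\xi=0$, an excluded collinear value.

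*Upper sign.* Set $N=(1+\rho)^2/\rho$. A critical point that is not a nondegenerate maximum must satisfy

$$
(1-\beta)^2N\le\Lambda K(1+2\beta+2\beta^2). \tag{A4}
$$

We show that this contradicts each alternative in Eq. (16).

Let $\tilde\rho=|\rho-1|/(\rho+1)$, so that $4/N=1-\tilde\rho^2$ and $|\rho-1/\rho|=N\tilde\rho$. Adding the two equations (A2) gives $\Lambda(A_1+A_2)\le1+\beta N\tilde\rho$. Hence

$$
\frac\Lambda N\le\frac{1-\tilde\rho^2+4\beta\tilde\rho}{8(1-\beta)}\le\frac{1+4\beta^2}{8(1-\beta)} .
$$

Equation (A4) then forces

$$
K\ge\frac{8(1-\beta)^3}{(1+2\beta+2\beta^2)(1+4\beta^2)}>8(1-5\beta).
$$

The last step uses

$$
(1-\beta)^3-(1-5\beta)(1+2\beta+2\beta^2)(1+4\beta^2)=7\beta^2+21\beta^3+32\beta^4+40\beta^5>0 .
$$

This contradicts the first alternative.

Subtracting the equations (A2) gives $\delta\mu\le ys_{\max}(N+\Lambda K)$. They also imply

$$
\Lambda=\frac{\mu_1+\rho\mu_2}{A_1+\rho A_2}\le\frac{\mu_1}{1-\beta}.
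$$

With Eq. (A4) and $\beta\le1/10$, we obtain

$$
\delta\mu\le\frac{\mu_1Ks_{\max}y}{1-\beta}\left[1+\frac{1+2\beta+2\beta^2}{(1-\beta)^2}\right]<3\mu_1Ks_{\max}y .
$$

This contradicts the second alternative and completes the proof.

Finally, take $\delta\mu=0$, $\chi_i=0$ and $p=s_1s_2$. Equations (A2) hold with $A_i=1$ and $\Lambda=1/2$, while $Y=0$ and $Q(v)=K$. By Eqs. (A1) and (A3), the quadratic part of $\mathcal G$ is $-[(s_1+s_2)^2-Ks_1s_2/2]\,\sigma^2$. Since $(\mathcal D\sigma)^2=\frac94y^{12}\mathcal G$, Eq. (17) follows.

## Appendix B: Proof of the uniform error bound

A prime denotes $d/d\ln y$, and unlabelled integrals are over $\ln y$. All constants are independent of $y_0$ and $\delta\mu$.

### 1. Variables regular at equal masses

Define

$$
\epsilon=\delta\mu+y,\qquad \vartheta=\frac y\epsilon,\qquad r=\frac{y^3}{\epsilon}\le y^2,
$$

$$
h=\frac{2\eta-\xi}{\epsilon}=(1-\vartheta)(\chi_1-\chi_2)+\vartheta\left(2p+\frac Q2\right). \tag{B1}
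$$

Then $\epsilon'=y$, $\vartheta'=\vartheta(1-\vartheta)$ and $r'/r=3-\vartheta\ge2$. Equations (20) become

$$
\xi'=-\tfrac12yQ,\qquad h'=\vartheta'\left(2p+\tfrac12Q-\chi_1+\chi_2\right). \tag{B2}
$$

These rates are integrable over arbitrarily long inspirals, because

$$
\int(y+\vartheta')\le y_*+1 . \tag{B3}
$$

We have $y=\epsilon\vartheta$ and $\delta\mu=\epsilon(1-\vartheta)$, and $d_i=7/8$ at $\epsilon=0$. Remove the common phase $\frac78\int y^5d\tau$ from the $z_i$, and use the time $dT=\epsilon y^5d\tau$. Equations (3) and (10) then have coefficients polynomial in $(\epsilon,\vartheta)$. They extend smoothly to the compact closure of the parameter set, which includes $y=0$. In particular,

$$
\frac{dx}{dT}=\frac34V\,\nabla\xi\times\nabla h,\qquad \frac{dV}{dT}=\frac38\nabla\mathcal G\cdot(\nabla\xi\times\nabla h),
$$

$$
\nabla\xi\times\nabla h=2\left(\vartheta A_2,\ -\vartheta A_1,\ \frac{\mu_2A_1-\mu_1A_2}{\epsilon}\right).
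$$

This vector never vanishes, since its last entry is $-2$ when $\vartheta=0$.

Condition (25) reads $V^2+(dV/dT)^2\ge c_0^2$. It excludes collinear configurations, and it makes $d\xi$ and $dh$ independent on the surface $V^2=\mathcal G$. The $c_0$-regular cycles form a compact set. On neighborhoods of fixed size, $(\xi,h,\psi,\alpha)$ are therefore smooth coordinates that depend smoothly on $(\epsilon,\vartheta)$. The scaled frequencies

$$
n_\psi=\frac{\omega_\psi}{\epsilon y^5}>0,\qquad n_\alpha=\frac1\epsilon\left(\frac{\omega_\alpha}{y^5}-\frac78\right)
$$

are also smooth, for a suitable choice of the integer $n$ in Sec. II A. The model does not depend on the initial choice of $n$.

By Eq. (B3), the averaged path has bounded length in $(\xi,h,\epsilon,\vartheta)$. It needs only a bounded number of changes of chart, so all derivative bounds are uniform along it.

For the eccentricity, let $e_*^2(y)$ solve $(e_*^2)'=b_0/a_0$ with the actual initial value, and write $e^2=e_*^2+y^3\mathcal E$. Then

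$$
\mathcal E'=y^{-3}\left[\frac ba-\frac{b_0}{a_0}(y,e_*^2)\right]-3\mathcal E . \tag{B4}
$$

At leading order $b_0/a_0=-e^2(304+121e^2)/(48+42e^2)$, which decreases with $e^2$. For small $y_*$, the right-hand side of Eq. (B4) is thus bounded at $\mathcal E=0$ and has $\mathcal E$-derivative at most $-2$. The same is true of its average. Hence $\mathcal E$ stays bounded in both solutions.

With $I=(\xi,h,\mathcal E)$, the direct equations take the form

$$
I'=g,\qquad \psi'=\frac{n_\psi}{ra}+g_\psi,\qquad \alpha'=\frac7{8y^3a}+\frac{n_\alpha}{ra}+g_\alpha . \tag{B5}
$$

The terms $g_\psi$ and $g_\alpha$ come from the dependence of the coordinates on $(\epsilon,\vartheta)$.

The function $g$ is even in $\psi$, because it depends on $\psi$ only through $x$. Conjugating the $z_i$ reverses the conservative flow and maps $(\psi,\alpha)$ to $(-\psi,-\alpha)$ at every parameter value. Hence $g_\psi$ and $g_\alpha$, which do not depend on $\alpha$, are odd in $\psi$.

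Call a function of $(I,\psi,\ln y)$ *admissible* if it is periodic in $\psi$ and uniformly bounded together with its derivatives. The functions $g,g_\psi,g_\alpha,n_\alpha,n_\psi^{\pm1}$ and $a^{\pm1}$ are admissible.

### 2. Integration of oscillatory terms

For admissible $F$, define

$$
[F]=\frac{\langle aF\rangle}{\langle a\rangle},\qquad \hat F=\frac1{n_\psi}\int_0^\psi a\,(F-[F])\,d\psi ,
$$

where the averages are over a full period in $\psi$. Let $U$ be a product of powers of $y$ and $\epsilon$. On an interval $[y_1,y_2]$, put

$$
\|U\|=U(y_1)+U(y_2)+\int U .
$$

Equation (B5) gives the exact identity

$$
(Ur\hat F)'=U(F-[F])+UrF_1, \tag{B6}
$$

where

$$
F_1=\left(\frac{(Ur)'}{Ur}+\partial_{\ln y}+g\cdot\partial_I+g_\psi\partial_\psi\right)\hat F
$$

is admissible.

If $F$ is odd, then $[F]=0$, and Eq. (B6) gives

$$
\int UF=O(\|Ur\|). \tag{B7}
$$

If $F$ is even, then $\hat F$ and $F_1$ are odd. Applying Eq. (B7) with the weight $Ur$ gives $\int UrF_1=O(\|Ur^2\|)$.

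Now put $I^\flat=I-r\hat g$. Then

$$
[F](I)=[F](I^\flat)+r\,\hat g\cdot\partial_I[F](I)+O(r^2).
$$

The middle term is odd, so Eq. (B7) applies to it as well. For even $F$ we conclude that

$$
\int UF=\int U\,[F](I^\flat)+Ur\hat F\,\Big|_{y_1}^{y_2}+O(\|Ur^2\|). \tag{B8}
$$

### 3. Slow variables

The change from $(\xi,\eta,e^2)$ to $I$ is affine, with coefficients that depend only on $y$. Equations (21) and (23) are therefore equivalent to

$$
\bar I'=[g](\bar I),\qquad \bar I(y_0)=I^\flat(y_0).
$$

Apply Eq. (B8) with $F=g$ and $U=1$. Since $r^2$ grows at least as fast as $y^4$, the difference $\delta I=I^\flat-\bar I$ obeys

$$
\delta I(y)=\int_{y_0}^y\mathsf M\,\delta I+\mathcal R(y),\qquad \mathcal R=O(r^2). \tag{B9}
$$

Here $\mathsf M$ is the mean of $\partial_I[g]$ on the segment from $\bar I$ to $I^\flat$.

The forward propagator $\Phi$ of $\mathsf M$ is uniformly bounded. To see this, consider a solution of the homogeneous system.

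- The $\mathcal E$ row of $\mathsf M$ is bounded and has diagonal entry at most $-2$. So the $\mathcal E$ component is bounded by its initial value plus a constant times the running maximum of the other two components.
- The other two rows are $O(y+\vartheta')$. Gronwall's inequality and Eq. (B3) then bound that maximum.

Solving Eq. (B9) gives $\delta I=\mathcal R+\int\Phi\,\mathsf M\,\mathcal R$. Hence

$$
I^\flat-\bar I=O(r^2),\qquad I-\bar I=O(r). \tag{B10}
$$

These estimates hold as long as the direct solution stays in the coordinate neighborhood of the averaged one. For small $y_*$ they prevent it from leaving, so they hold up to $y_f$.

They give $\Delta e^2=O(y^3r)=O(y^5)$. They also allow us to replace $I^\flat$ by $\bar I$ in Eq. (B8) without changing its error term.

### 4. Phases

For $\psi$, apply Eq. (B8) with $U=1/r$ and $F=n_\psi/a$.

- The main term is $\bar\psi-\psi_0$.
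- The remainder is $O(r)$.
- The boundary term is $\hat F=\int_0^\psi(1-a/\langle a\rangle)\,d\psi=O(y^3)$.

Equation (B7) also gives $\int g_\psi=O(r)$. Thus $\psi-\bar\psi=O(y^2)$.

The last two terms of $\alpha'$ are treated in the same way. Its first term is $7/(8y^3a_*)$, with $a_*=a_0(y,e_*^2)$, plus an even admissible function. The former is common to both solutions. By Eq. (B8) with $U=1$, the latter contributes an error $O(r)$. Hence $\alpha-\bar\alpha=O(y^2)$.

Together with Eq. (B10), this gives $\Delta\chi_i=O(y^2)$ and $\Delta z_i=O(y^2)$.

Each remaining variable satisfies

$$
X'=X_*'(y)+UF,
$$

where $X_*$ is common to both solutions and $F$ is even and admissible. The boundary term $Ur\hat F$ in Eq. (B8) is exactly $X_{\rm osc}$, and its value at $y_0$ is cancelled by Eq. (23). Evaluating it at $(\bar I,\bar\psi)$ instead of $(I,\psi)$ costs $O(Ury^2)$. The weights and errors are as follows.

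| $X$ | $U$ | interval | $\lVert Ur^2\rVert$ | $Ury^2$ |
|---|---|---|---|---|
| $\lambda,\ \delta\lambda$ | $y^{-2}$ | $[y_0,y]$ | $O(y^2)$ | $O(y^2)$ |
| $\Theta$ | $y^{-1}$ | $[y_0,y]$ | $O(y^3)$ | $O(y^3)$ |
| $t/M$ | $y^{-5}$ | $[y,y_f]$ | $O(1/y)$ | $O(1/y)$ |

### 5. Direction of the total angular momentum

It remains to bound the motion of $\mathsf R_J$. From $\mathbf J'=-L\hat{\mathbf L}$ we obtain

$$
\hat{\mathbf J}'=\frac1J\sum_i\mu_i\mathbf s_i^\perp=O(y),
$$

where $\perp$ now refers to $\hat{\mathbf J}$.

Since $\hat{\mathbf L}=\hat{\mathbf J}+O(y)$, Eq. (1) gives

$$
y^3a_*\,\mathbf s_i'=\ell_i\,\hat{\mathbf J}\times\mathbf s_i+O(y),\qquad \ell_i=\tfrac12\mu_j(3+\mu_i).
$$

Cross this with $\hat{\mathbf J}$ and use $J=\nu/y+O(1)$. The result is

$$
\hat{\mathbf J}'=-\sum_i\frac{\mu_i}{\nu\ell_i}\,y^4a_*\,\hat{\mathbf J}\times\mathbf s_i'+O(y^2).
$$

After an integration by parts, the sum contributes $O(y^4)$. Thus $\hat{\mathbf J}-\hat{\mathbf J}_0=O(y^2)$. No nonresonance condition between precession and nutation is needed.

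The angular velocity of $\mathsf R_J$ with respect to $\ln y$ is

$$
\hat{\mathbf J}\times\hat{\mathbf J}'=\big(\hat{\mathbf J}_0\times(\hat{\mathbf J}-\hat{\mathbf J}_0)\big)'+O(y^3).
$$

Since $\mathsf R_J'=O(y)$, a second integration by parts gives $\mathsf R_J(y)-\mathsf R_J(y_0)=O(y^2)$.

All three factors in Eq. (13) are now accurate to $O(y^2)$, and so are the spins in the inertial frame. This proves Eq. (26). ∎

## Appendix C: Persistence of regularity

We first extend Appendix A to the boundary $y=0$ of the parameter set, using $h$ in place of $\eta$.

If $\vartheta=0$, then $h=\chi_1-\chi_2$. The cycles have constant $\chi_i$, and they are regular whenever $0<\mathcal A<1$.

If $\epsilon=0$ and $\vartheta>0$, the arc is a straight line with $v=(1,-1)$. The values $h_\pm$ of $h$ at $q=\pm f_1f_2$ satisfy

$$
\frac{d^2h_\pm}{d\sigma^2}=2\vartheta\left\{\frac K2\mp\left[\left(\sqrt\rho\pm\frac1{\sqrt\rho}\right)^2+Y^2\right]\right\}.
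$$

The lower sign gives a positive result, as before. A critical point of $h_+$ obeys $(1-\vartheta)/\vartheta\le s_{\max}(N+K/2)$. If it is not a nondegenerate maximum, then $4\le N\le K/2$. This requires both $K\ge8$ and $(1-\vartheta)/\vartheta\le Ks_{\max}$. The hypotheses exclude this, since $(1-\vartheta)/\vartheta$ is the limit of $\delta\mu/y$.

For small $y>0$, Eq. (16) holds. Consider, over the closed parameter set with $y$ small, all states for which

- $c_0/2\le\mathcal A\le1-c_0/2$, and
- $\xi$ is at least $c_0/2$ away from $\pm s_1\pm s_2$.

These states form a compact union of cycles that contains no equilibrium. The cycles are therefore $c_1$-regular for some $c_1>0$, and each is an entire level set of $(\xi,h)$. On this set $\mathcal A(\xi,h,y,\vartheta)$ is smooth, with bounded derivatives.

The isotropic measure is proportional to $d^3x/|V|$. It is invariant under Eq. (3), because $\nabla\xi\times\nabla h$ is divergence-free. Its conditional average on a cycle is thus the time average.

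As functions of $x$, $h$ depends only on the parameter $\vartheta$, and $\xi$ only on $y$. Differentiating the measure of the sublevel set of $h$ therefore gives

$$
\partial_\vartheta\mathcal A=-\langle\partial_\vartheta h\rangle\,\partial_h\mathcal A .
$$

Along the averaged solution $\bar h'=\vartheta'[\partial_\vartheta h]$, so

$$
\mathcal A'=\vartheta'\big([\partial_\vartheta h]-\langle\partial_\vartheta h\rangle\big)\,\partial_h\mathcal A+\bar\xi'\,\partial_\xi\mathcal A+y\,\partial_y\mathcal A=O(y).
$$

Here we used $[F]-\langle F\rangle=O(y^3)$ and $\bar\xi'=O(y)$.

The shift (23) changes $\xi$ and $\mathcal A$ by $O(y_0^2)$, and the subsequent evolution changes them by $O(y_*)$. Also, $\xi=\chi_1+\chi_2+O(y)$. For small $y_*$, an averaged solution that starts from Eq. (27) therefore cannot leave the compact set above. Appendix B then applies with $c_1$ in place of $c_0$. ∎
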